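# Good measures, removable sets and σ-moderate solutions for semilinear equations with boundary Hardy potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $-\Delta u-\mu d_\Sigma^{-2}u+|u|^{p-1}u=0$ in a bounded $C^2$ domain, where $\Sigma$ is a submanifold of the boundary. For all $p>1$, and up to and including the critical Hardy constant, we characterize the admissible signed boundary measures and the removable compact boundary sets. We also prove that every positive solution is an increasing limit of moderate solutions and is determined by a fine boundary trace. The proofs rest on two matching Wolff potential estimates.

## 1. Introduction

### 1.1 Setting

Let $\Omega\subset\mathbb R^N$, $N\ge3$, be a bounded domain. Let $d=\operatorname{dist}(\cdot,\partial\Omega)$, $p>1$, $p'=p/(p-1)$ and $L=\Delta+V$. We consider continuous distributional solutions of
$$-Lu+|u|^{p-1}u=0\quad\text{in }\Omega. \tag{E}$$

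Fix $x_0\in\Omega$. Let $G$ be the minimal Green function of $-L$, let $g=G(x_0,\cdot)$, and let $K$ be the Martin kernel normalized at $x_0$. We use the same letters for the integral operators. Measures are finite Borel measures on $\partial\Omega$ unless stated otherwise.

A signed measure $\nu$ is *good* if there is a solution $u$ with $\int|u|^pg<\infty$ and
$$u+G[|u|^{p-1}u]=K\nu. \tag{1.1}$$
This solution is unique and is denoted by $u_\nu$. A nonnegative function is *moderate* if it has an $L$-harmonic majorant. A solution is *σ-moderate* if it is the limit of an increasing sequence of moderate solutions.

The **Hardy setting** is that of Gkikas and Nguyen [GN]:

* $\Omega$ is $C^2$, and $\Sigma\subset\partial\Omega$ is a compact $C^2$ submanifold without boundary, of dimension $0\le k\le N-1$. It is a point if $k=0$ and equals $\partial\Omega$ if $k=N-1$.
* $V=\mu d_\Sigma^{-2}$, where $d_\Sigma=\operatorname{dist}(\cdot,\Sigma)$, $\mu\le H^2$ and $H=(N-k)/2$.
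* The first eigenvalue $\lambda$ of $-L$ is positive.

Put
$$\alpha_\pm=H\pm\sqrt{H^2-\mu},\qquad \vartheta=\frac{\alpha_++1-p(\alpha_+-1)}{p}.$$
Let $\widetilde W$ be the boundary weight of [GN]. It is comparable to $1$ away from $\Sigma$. Near $\Sigma$ it is comparable to $(d+d_\Sigma^2)d_\Sigma^{-\alpha_+}$, with an extra factor $|\ln d_\Sigma|$ if $\mu=H^2$. A compact set $F\subset\partial\Omega$ is *removable* if $0$ is the only solution $u\ge0$ such that $u/\widetilde W\to0$ locally uniformly on $\partial\Omega\setminus F$.

### 1.2 Previous results

For $V=0$ in smooth domains, good measures and removable sets were characterized by Le Gall, Dynkin–Kuznetsov and Marcus–Véron; see [MV1]. The fine trace was introduced in [DK]. That every positive solution is σ-moderate was proved by Marcus–Véron in the subcritical range, by Mselati [Ms] for $p=2$, by Dynkin [D] for $p\le2$, and by Marcus [M] for all $p$. Polyhedra are treated in [MV2]. In Lipschitz domains, Ancona and Marcus [AM] characterize traces of moderate solutions and conditionally removable sets, and relate arbitrary solutions to moderate ones.

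For $\Sigma=\partial\Omega$ and $0<\mu\le1/4$, good measures and removable sets were characterized by Gkikas and Véron [GV]. Chen and Véron [CV] treated $k=0$. Subcritical measure data for general $\Sigma$ are treated in [MN, BGT], and reduced measures for general potentials in [BMN].

For general $\Sigma$, the strongest supercritical results I know are those of [GN]:

1. If $\Omega$ is $C^3$ and $\vartheta\le0$, then $\Sigma$ is removable (Theorem 1.4).
2. If $\Omega$ is $C^3$, $\vartheta>0$ and $p\ge p_\Sigma:=\frac{N-\alpha_-+1}{N-\alpha_--1}$, then points of $\Sigma$ are removable (Theorem 1.5).
3. If $k\ge1$, $\vartheta>0$ and $p\ge p_\Sigma$, then absolute continuity with respect to the Bessel capacity $\mathrm{Cap}^\Sigma_{\vartheta,p'}$ is *sufficient* for a positive measure on $\Sigma$ to be good (Theorem 1.7).
4. Good positive measures on $\partial\Omega\setminus\Sigma$ are characterized by $\mathrm{Cap}^{\partial\Omega}_{2/p,p'}$ (Theorem 1.8).

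### 1.3 New results

Call a Borel set $E\subset\partial\Omega$ *negligible* if $\mathrm{Cap}^{\partial\Omega}_{2/p,p'}(E\setminus\Sigma)=0$ and, when $\vartheta>0$, also $\mathrm{Cap}^{\Sigma}_{\vartheta,p'}(E\cap\Sigma)=0$. For $k=0$ the last equality means $E\cap\Sigma=\emptyset$.

For $\xi\in\partial\Omega$ let $\xi_r=\xi+re(\xi)$, where $e$ is the inner unit normal. With $r_0>0$ small, define the *singular set* of a solution $u\ge0$ by
$$S(u)=\Big\{\xi\in\partial\Omega:\ \int_0^{r_0}u(\xi_r)^{p-1}\,r\,dr=\infty\Big\}.$$

**Theorem 1.** *In the Hardy setting, the following hold for every $p>1$.*

**(a)** *A signed measure $\nu$ is good if and only if $|\nu|$ charges no negligible set.*

**(b)** *A compact set $F\subset\partial\Omega$ is removable if and only if it is negligible.*

**(c)** *Every nonnegative solution of (E) is σ-moderate.*

**(d)** *For each solution $u\ge0$ there is a unique σ-finite measure $\nu_u$ on $\partial\Omega\setminus S(u)$, charging no negligible set, such that for all good $\nu\ge0$,*
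$$u_\nu\le u\iff \nu\le\nu_u\ \text{ on }\partial\Omega\setminus S(u). \tag{1.2}$$
*Two nonnegative solutions satisfy $u\le v$ if and only if $S(u)\setminus S(v)$ is negligible and $\nu_u\le\nu_v$ outside $S(u)\cup S(v)$. In particular, the trace $(S(u),\nu_u)$ determines $u$.*

Part (a) proves the converse of result 3 and covers all signed data. Part (b) replaces results 1 and 2 by a criterion for all compact sets, without the $C^3$ assumption. Parts (c) and (d) are the main advance. To my knowledge, in the supercritical range they were not known for any $\mu\ne0$, even when $\Sigma=\partial\Omega$. I do not describe which pairs occur as traces, and I do not treat the equation with a source term.

Theorem 1 follows from a more general statement. Let $\Omega$ be a bounded **Lipschitz** domain, let $V$ be measurable with $|V|\le Cd^{-2}$, and write $D(\xi,r)=\Omega\cap B(\xi,r)$. Now $e$ is a Borel field of inward cone axes, so that $\xi_r\in\Omega$ and $d(\xi_r)\ge\kappa r$ for small $r$, with a fixed $\kappa\in(0,1)$. The first hypothesis is:

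**(H1)** There is $c_0>0$ such that, for all $\delta>0$ and all $f\in C_c^\infty(\Omega\cap\{d<\delta\})$,
$$Q(f):=\int(|\nabla f|^2-Vf^2)\ge c_0\delta^{-2}\int f^2 .$$

Put $\gamma(\xi,r)=r^{N-2}g(\xi_r)$. For $\sigma\ge0$ define the Wolff potential
$$\mathcal W_R\sigma(\xi)=\int_0^R\Big(\frac{\sigma(B(\xi,r))}{\gamma(\xi,r)}\Big)^{p-1}r\,dr,\qquad \mathcal W=\mathcal W_{r_0}.$$
Call $\sigma$ *$\mathcal W$-finite* if $\mathcal W\sigma<\infty$ $\sigma$-a.e. Call a Borel set *polar* if it is null for every $\mathcal W$-finite measure. The second hypothesis is:

**(H2)** There is a closed polar set $Z\subset\partial\Omega$ such that, for each compact $F\subset\partial\Omega\setminus Z$, there are $\varepsilon,C,\rho>0$ with
$$\int_{D(\xi,r)}g^{p+1}(r/d)^{\varepsilon}\,dx\le Cr^Ng(\xi_r)^{p+1}\qquad(\xi\in F,\ r\le\rho).$$

**Theorem 2.** *Assume (H1) and (H2). Then (a), (c) and (d) hold with "polar" in place of "negligible". In addition:*

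**(a′)** *$\nu$ is good if and only if $|\nu|$ is $\mathcal W$-finite.*

**(b′)** *Let $F\subset\partial\Omega$ be compact. If $F$ is polar and $h>0$ is $L$-harmonic, then every solution $u\ge0$ with $u/h\to0$ at each point of $\partial\Omega\setminus F$ is zero. If $F$ is not polar, there is a positive solution that is $O(g)$ near each point of $\partial\Omega\setminus F$.*

The idea of representing a solution by the Martin kernel of a linearized operator comes from [M, AM], which build on Ancona's theory [An]. The comparison arguments on the singular set follow [DK, D]. The new ingredients are Propositions 7 and 8 and their combination in §5.2.

Sections 2–5 assume (H1) and (H2). Section 6 verifies both in the Hardy setting.

## 2. Linear theory

The Keller–Osserman estimate in the balls $B(x,d(x)/2)$ gives a constant $a_1$ such that $p|u|^{p-1}\le a_1d^{-2}$ for every solution. Call a measurable function $q$ *admissible* if $0\le q\le a_1d^{-2}$, and put $L_q=L-q$. A solution $u\ge0$ is $L_q$-harmonic for $q=u^{p-1}$, so it satisfies the scale-invariant interior Harnack inequality.

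Fix a smooth exhaustion $\Omega_n\Subset\Omega$. By (H1), the comparison principle holds in open subsets of each $\Omega_n$. For $D=\Omega$ or $D=D(\xi,R)$, let $G^D_q$ be the increasing limit of the Green functions of $-L_q$ in $D\cap\Omega_n$, extended by zero. By (H1), it is bounded on $L^2$, with norm at most $R^2/c_0$ if $D=D(\xi,R)$.

We omit $D$ when $D=\Omega$, and $q$ when $q=0$. Put
$$g_q=G_q(x_0,\cdot)\le g,\qquad \gamma_q(\xi,r)=r^{N-2}g_q(\xi_r),\qquad B_{\xi,r}=B(\xi_r,\kappa r/4).$$

We use the Riesz decomposition and its standard consequence:

**(R)** If $s$ is $L_q$-subharmonic and $s\le h+P$, where $h$ is $L_q$-harmonic and $P$ is a $G_q$-potential (for example $Cg_q$), then $s\le h$.

Since $\Omega$ is Lipschitz, there is $\Lambda\ge4$ with the following property for small $r$. Each $x\in D(\xi,4r)$ is joined to $\xi_r$ by a Harnack chain in $D(\xi,\Lambda r)$ of length at most $C\log(8r/d(x))$. Hence there is $m>0$ such that every $L_q$-harmonic $v\ge0$ in $D(\xi,\Lambda r)$ satisfies
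$$C^{-1}(d/r)^m\,v(\xi_r)\le v\le C(r/d)^m\,v(\xi_r)\quad\text{in }D(\xi,4r). \tag{2.1}$$
Choose $r_0$ so that these geometric properties hold up to radius $100\Lambda^2r_0<d(x_0)$. Harnack's inequality gives $\gamma_q(\xi,r)\approx\gamma_q(\eta,s)$ when $s\approx r$ and $|\xi-\eta|\lesssim r$.

For $2\le A\le4\Lambda$ and $r\le r_0$ we have
$$G^{D(\xi,Ar)}(z,\xi_r)\le C|z-\xi_r|^{2-N}\,g(z)/g(\xi_r). \tag{2.2}$$
Indeed, test the $L^2$ bound on the indicators of two balls of radius $\kappa r/16$ and apply Harnack's inequality. This bounds the left side by $Cr^{2-N}$ on $\partial B_{\xi,r}$. Inside $B_{\xi,r}$, (2.2) is then the usual estimate near the pole. Outside, it follows by comparison with the superharmonic function $g$ along the exhaustion.

### 2.1 A boundary Harnack inequality

Ancona's weak coercivity hypothesis is not available when $\mu=H^2$, so we give a direct proof. It is an $L^2$ version of the box argument of Bass–Burdzy [BB]. The reliance on superexponential decay is also inspired by Gouëzel [Go].

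Say that an $L_q$-harmonic function $v$ in $D(\xi,R)$ *vanishes on the boundary* if it is a limit in $L^2(D(\xi,R))$ of functions $v_n$ of the following kind. Each $v_n$ is $L_q$-harmonic in $\Omega_n\cap B(\xi,R)$, vanishes continuously on $\partial\Omega_n\cap B(\xi,R)$, and is extended by zero.

These functions $v$ form a vector space. It contains $G_q^D(z,\cdot)$ if $D\supset D(\xi,R)$ and $z\in D\setminus\overline{B(\xi,R)}$. Indeed, away from $z$, Harnack's inequality bounds this function by $CG_q[1_{B'}]\in L^2$, where $B'$ is a small ball about $z$.

**Lemma 3.** *Let $q_1\ge q_2$ be admissible. For $i=1,2$, let $v_i\ge0$ be $L_{q_i}$-harmonic in $D(\xi,\Lambda r)$ and vanish on the boundary, with $v_2(\xi_r)>0$. Then*
$$v_1\le C\,\frac{v_1(\xi_r)}{v_2(\xi_r)}\,v_2\quad\text{in }D(\xi,2r).$$

*Proof.* By scaling and (2.1), assume $r=1$ and $v_1(\xi_1)=v_2(\xi_1)=1$. For $t\ge0$ put
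$$s=(v_1-tv_2)_+,\qquad I(\rho)=\int_{D(\xi,\rho)}s^2.$$
The functions $s_n=((v_{1,n})_+-tv_{2,n})_+$ are $L$-subharmonic in $\Omega_n\cap B(\xi,\Lambda)$, vanish on $\partial\Omega_n\cap B(\xi,\Lambda)$, and tend to $s$ in $L^2$. For Lipschitz $\psi$ with compact support in $B(\xi,4)$, testing with $\psi^2s_n$ gives
$$Q(\psi s_n)\le\int s_n^2|\nabla\psi|^2 .$$

Take for $\psi$ the product of two cutoffs: a radial one between radii $\rho<\rho'\le4$, and one equal to $1$ on $\{d\le\delta\}$ and to $0$ on $\{d\ge2\delta\}$. Applying (H1) and letting $n\to\infty$ gives
$$I(\rho)\le \frac{C\delta^2}{(\rho'-\rho)^2}I(\rho')+C\int_{D(\xi,\rho')\cap\{d\ge\delta\}}s^2 .$$
So for a small fixed $\varepsilon_0>0$,
$$I(\rho)\le\tfrac12I(\rho')+C\int_{D(\xi,\rho')\cap\{d\ge\varepsilon_0(\rho'-\rho)\}}s^2 . \tag{2.3}$$

First let $t=0$. By (2.1), the last term is at most $C(\rho'-\rho)^{-2m}$. Iterate along the radii $4-\theta^i$, $i\ge0$, where $\theta\in(0,1)$ and $\theta^{2m}>1/2$. Since $I(4)<\infty$, we obtain
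$$\int_{D(\xi,3)}v_1^2\le C. \tag{2.4}$$

Next let $\rho_j=2+1/j$, $E_j=D(\xi,\rho_j)\cap\{d\ge2^{-j}\}$ and $t_j=\sup_{E_j}v_1/v_2$. By (2.1), $t_j\le C4^{mj}$. Take $t=t_j$, so that $s=0$ on $E_j$. Apply (2.3) repeatedly with steps $\rho'-\rho=2^{-j}/\varepsilon_0$, starting from $\rho'=\rho_j$. The last term vanishes each time, so (2.4) gives
$$I\big(\tfrac12(\rho_j+\rho_{j+1})\big)\le C\exp(-c2^j/j^2).$$

For $j$ at least a fixed $j_0$ and $x\in E_{j+1}$, apply the interior $L^2$–$L^\infty$ estimate for subsolutions to $s$ in $B(x,2^{-j-2})$. Since $v_2(x)\ge c2^{-mj}$, this yields
$$t_{j+1}\le t_j+C2^{j(m+N/2)}\exp(-c2^j/j^2).$$
The increments are summable, so $\sup_{j\ge j_0}t_j\le C$. ∎

### 2.2 Kernels

Let $\eta\in\partial\Omega$, suppose $D\supset D(\eta,\rho)$ for some $\rho>0$, and let $v=G_q^D(z,\cdot)$. For small $r$, let $m_-$ and $m_+$ be the infimum and supremum of $v/g_q$ on $D(\eta,\Lambda r)$. They are finite by Lemma 3. Comparing $v-m_-g_q$ and $m_+g_q-v$ with $g_q$ by Lemma 3 shows that the oscillation of $v/g_q$ on $D(\eta,r)$ is at most $(1-1/C)(m_+-m_-)$. Therefore
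$$K_q^D(z,\eta)=\lim_{y\to\eta}G_q^D(z,y)/g_q(y)$$
exists and is continuous in $\eta$. By local elliptic estimates, it is $L_q$-harmonic in $z\in D$ and vanishes continuously on $\Omega\cap\partial D$. Also $K_q^D\le K_q$ and $K_q(x_0,\eta)=1$.

Every $L_q$-harmonic $w\ge0$ in $\Omega$ equals $K_q\tau$ for some $\tau\ge0$. This is Martin's argument: the reduced function of $w$ on $\overline{\Omega}_n$ is a potential $G_q\sigma_n$ with $\sigma_n$ carried by $\partial\Omega_n$, and $\tau$ is a weak limit point of the measures $g_q\sigma_n$, which have mass $w(x_0)$.

**Lemma 4.**

(i) *For each $\rho>0$ there is $C_{\rho,q}$ such that $K_q(z,\eta)\le C_{\rho,q}\,g_q(z)$ whenever $|z-\eta|\ge\rho$.*

(ii) *Let $r\le r_0$, $D\supset D(\xi,\Lambda r)$ and $z\in B_{\xi,r}$. For $y\in D(\xi,r)$ and $\eta\in\partial\Omega\cap B(\xi,r)$,*
$$G_q^D(z,y)\ge \frac{c\,g_q(y)}{\gamma_q(\xi,r)},\qquad K^D_q(z,\eta)\ge \frac c{\gamma_q(\xi,r)}.$$

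(iii) *Let $R\le2\Lambda r_0$, $R_j=2^{-j}R$ and $\beta_j(\eta)=R_j^{2-N}g(\eta_{R_j})^{-2}$. Then*
$$K^{D(\eta,R)}(z,\eta)\le Cg(z)\sum_{j\ge0:\ R_j>|z-\eta|}\beta_j(\eta).$$

*Proof.* (i) With $r=\min(r_0,\rho/(2\Lambda))$, Lemma 3 gives $K_q(z,\eta)\le CG_q(z,\eta_r)/g_q(\eta_r)$. The points $\eta_r$ lie in a compact subset of $\Omega$. Comparison along the exhaustion bounds $G_q(\cdot,\eta_r)$ by a fixed multiple of $g_q$ outside $B_{\eta,r}$.

(ii) Put $s=\kappa r/(4\Lambda)$. For $y\in D(\xi,2r)$ with $d(y)\ge\kappa s$, Harnack chains of bounded length give $G^D_q(z,y)\ge cr^{2-N}$ and $g_q(y)\approx g_q(\xi_r)$. So the first inequality holds at such points.

If $y\in D(\xi,r)$ and $d(y)<s$, let $\zeta$ be a nearest boundary point to $y$. Lemma 3 in $D(\zeta,\Lambda s)$, whose closure avoids $z$, transfers the inequality from $\zeta_s$ to $y$. Letting $y\to\eta$ gives the second inequality.

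(iii) Put $D_j=D(\eta,R_j)$ and $s=R_{j+2}/\Lambda$. For $y\in D(\eta,s)$ and $z\in D_j\setminus D_{j+1}$, Lemma 3 and (2.2) give
$$G^{D_j}(z,y)\le C\frac{g(y)}{g(\eta_s)}G^{D_j}(z,\eta_s)\le C\beta_j(\eta)g(y)g(z).$$
By comparison in $D_{j+1}\cap\Omega_n$, it follows that for all $z$,
$$G^{D_j}(z,y)\le G^{D_{j+1}}(z,y)+C\beta_j(\eta)g(y)g(z).$$
Divide by $g(y)$, let $y\to\eta$, and sum over those $j$ with $z\in D_j$. ∎

**Lemma 5.** *Let $q_1\ge q_2$ be admissible and $\sigma,\nu\ge0$. If $K_{q_1}\sigma\le K_{q_2}\nu$, then $\sigma\le\nu$.*

*Proof.* Let $F\subset U\subset\partial\Omega$, with $F$ compact and $U$ relatively open. The function $s=K_{q_1}[\sigma|_F]$ is $L_{q_2}$-subharmonic. By Lemma 4(i), $s\le Cg_{q_1}\le Cg_{q_2}$ away from $F$, and $s\le K_{q_2}[\nu|_U]+Cg_{q_2}$ near $F$. By (R), $s\le K_{q_2}[\nu|_U]$. Evaluating at $x_0$ gives $\sigma(F)\le\nu(U)$, and regularity of the measures finishes the proof. ∎

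## 3. Moderate solutions

The facts in this section are standard in form, and we include short proofs.

Let $v\ge0$ be a continuous subsolution of (E). The solutions in $\Omega_n$ with boundary values $v$ increase to a solution $[v]\ge v$. It lies below every supersolution that dominates $v$.

By the Riesz decomposition, the moderate solutions are exactly the $u_\nu$ with $\nu\ge0$ good, and $K\nu$ is the least $L$-harmonic majorant of $u_\nu$. So, by Lemma 5,
$$u_\nu\le K\sigma\ \Longrightarrow\ \nu\le\sigma\qquad(\nu,\sigma\ge0). \tag{3.1}$$
Uniqueness in (1.1) follows from Kato's inequality and (R).

**Lemma 6.**

(i) *If $\nu_1,\nu_2\ge0$ are good and $0\le\nu\le t(\nu_1+\nu_2)$ for some $t>0$, then $\nu$ is good.*

(ii) *Below every $\nu\ge0$ there is a largest good positive measure.*

(iii) *A signed measure $\nu$ is good if and only if $|\nu|$ is good.*

*Proof.* (i) Put $u_i=u_{\nu_i}$, $v=t(u_1+u_2)$ and $f=t(u_1^p+u_2^p)+v^p\in L^1(g\,dx)$. Then $s=(K\nu-Gf)_+\le v$. On $\{s>0\}$ we have $Ls=f\ge s^p$, so $s$ is a subsolution. Since $K\nu-Gf\le[s]\le K\nu$, (R) shows that the least $L$-harmonic majorant of $[s]$ is $K\nu$.

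(ii) The solutions in $\Omega_n$ with boundary values $K\nu$ decrease to the largest solution below $K\nu$. Apply (3.1).

(iii) Let $u=u_\nu$. Then $u_+$ is a subsolution and $u_+\le K\nu_++G[|u|^p]$, so $u_+\le K\nu_+$ by (R). Write $[u_+]=u_\sigma$. Then $K\nu\le K\sigma+G[|u|^p]$, so (R) and Lemma 5 give $\nu_+\le\sigma+\nu_-$. Hence $\nu_+\le\sigma$, and $\nu_+$ is good by (i). Likewise $\nu_-$ is good, and so is $|\nu|$.

Conversely, if $|\nu|$ is good, then $u_1=u_{\nu_+}$ and $u_2=u_{\nu_-}$ exist by (i). The solution $v_n$ in $\Omega_n$ with boundary values $u_1-u_2$ satisfies $-u_2\le v_n\le u_1$ and
$$v_n+G^{\Omega_n}[|v_n|^{p-1}v_n]=u_1-u_2+G^{\Omega_n}[u_1^p-u_2^p].$$
A subsequence converges locally uniformly, and dominated convergence gives (1.1). ∎

## 4. The two main estimates

We use the elementary inequality
$$1-t^{p-1}\ge\min(1,p-1)(1-t),\qquad 0\le t\le1. \tag{4.1}$$

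**Proposition 7.** *Let $q$ be admissible, $\tau\ge0$ and $w=K_q\tau$. If $w^{p-1}\le q$, then for all $\xi\in\partial\Omega$ and $R\le r_0$,*
$$\mathcal W_R\tau(\xi)\le C\Big(\frac{\gamma_q(\xi,R)}{\gamma(\xi,R)}\Big)^{p-1}\le C .$$
*In particular, $\tau$ is $\mathcal W$-finite and charges no polar set.*

*Proof.* Fix $\xi$ and put
$$a(r)=\frac{\gamma_q(\xi,r)}{\gamma(\xi,r)},\qquad M(r)=\sup_{D(\xi,r)}\frac{g_q}{g}.$$
By Lemma 3 and Harnack's inequality,
$$a(r)\le M(\Lambda r)\le Ca(\Lambda r)\le Ca(r). \tag{4.2}$$

In $D=D(\xi,\Lambda r)$, the function $s=M(\Lambda r)g-g_q$ is nonnegative and satisfies $-Ls=qg_q$. Hence $s\ge G^D[qg_q]$. By Lemma 4(ii),
$$q\ge w^{p-1}\ge c\Big(\frac{\tau(B(\xi,r))}{\gamma_q(\xi,r)}\Big)^{p-1}\quad\text{on }B_{\xi,r}.$$
Restrict the integral $G^D[qg_q]$ to $B_{\xi,r}$ and apply Lemma 4(ii) to $G^D$. For $y\in D(\xi,r)$ this gives
$$M(\Lambda r)-\frac{g_q(y)}{g(y)}\ge c\,r^2a(r)\Big(\frac{\tau(B(\xi,r))}{\gamma_q(\xi,r)}\Big)^{p-1}.$$
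Take the infimum over $y$, then use (4.2) and (4.1):
$$r^2\Big(\frac{\tau(B(\xi,r))}{\gamma(\xi,r)}\Big)^{p-1}\le Ca(r)^{p-2}\big(M(\Lambda r)-M(r)\big)\le C\big(M(\Lambda r)^{p-1}-M(r)^{p-1}\big).$$
Integrate against $dr/r$ over $(0,R)$. The right side telescopes to at most $C(\log\Lambda)M(\Lambda R)^{p-1}$. By (4.2), this is at most $Ca(R)^{p-1}$. ∎

**Proposition 8.** *For each compact $F\subset\partial\Omega\setminus Z$ there are $c>0$ and $r_F\in(0,r_0]$ with the following property. Let $\sigma\ge0$ be carried by $F$, and let $\xi\in F$, $r\le r_F$ and $0<T<\infty$. Suppose that $\mathcal W_r\sigma\le T$ $\sigma$-a.e. in $B(\xi,r)$. Then there is a solution $v\ge0$, bounded by a multiple of $K\sigma$, such that*
$$v\ge c\,T^{-1/(p-1)}\,\frac{\sigma(B(\xi,r))}{\gamma(\xi,r)}\quad\text{on }B_{\xi,r}.$$

*Proof.* Choose $r_F$ so that (H2) holds on $F$ up to radius $2\Lambda r_F$. Replace $\sigma$ by its restriction to $B(\xi,r)$, and assume that its mass $\|\sigma\|$ is positive. Put $D=D(\xi,\Lambda r)$ and $h=K^D\sigma$. We first prove the Wolff-type inequality
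$$\int_Dh^pg\le CT\|\sigma\|. \tag{4.3}$$

Let $R=2\Lambda r$, so that $D\subset D(\eta,R)$ for boundary points $\eta\in B(\xi,r)$. Lemma 4(iii) gives
$$h\le Cg\sum_{j\ge0}b_j,\qquad b_j(z)=\int_{B(z,R_j)}\beta_j\,d\sigma.$$
Since $b_j(z)=0$ unless $R_j>d(z)$, Hölder's inequality gives
$$\Big(\sum_jb_j\Big)^p\le C\sum_j(R_j/d)^\varepsilon b_j^p.$$
For boundary points $\eta\in B(z,R_j)$ we have $b_j(z)\le C\beta_j(\eta)\sigma(B(\eta,2R_j))$. Therefore
$$b_j(z)^p\le C\int_{B(z,R_j)}\beta_j(\eta)^p\,\sigma(B(\eta,2R_j))^{p-1}\,d\sigma(\eta).$$
Now use Fubini's theorem, (H2), and the identity
$$\beta_j(\eta)^pR_j^Ng(\eta_{R_j})^{p+1}=R_j^2\gamma(\eta,R_j)^{1-p}.$$
We obtain
$$\int_Dh^pg\le C\int\sum_{j\ge0}R_j^2\Big(\frac{\sigma(B(\eta,2R_j))}{\gamma(\eta,R_j)}\Big)^{p-1}d\sigma(\eta).$$

The terms with $4R_j\le r$ sum to at most $C\mathcal W_r\sigma(\eta)\le CT$. There are boundedly many other terms, each at most $Cr^2(\|\sigma\|/\gamma(\xi,r))^{p-1}$. This quantity is also at most $CT$. Indeed, some subset of $B(\xi,r)$ of diameter less than $r/2$ has mass at least $c\|\sigma\|$. Choose a point of it where $\mathcal W_r\sigma\le T$, and keep only the radii in $(r/2,r)$ in $\mathcal W_r\sigma$. This proves (4.3).

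Lemma 4(ii) gives $h(\xi_r)\ge c_1\|\sigma\|/\gamma(\xi,r)$. By (2.2), Harnack's inequality for $h$ and $g$ on $B_{\xi,r}$, and (4.3),
$$G^D[h^p](\xi_r)\le\frac C{\gamma(\xi,r)}\int_Dh^pg\le C_2T\frac{\|\sigma\|}{\gamma(\xi,r)}.$$
Define $t$ by $t^{p-1}=c_1/(2C_2T)$. Put $s=(th-t^pG^D[h^p])_+$ in $D$, and $s=0$ in $\Omega\setminus D$.

The function $s$ is continuous, because $h$ vanishes on $\Omega\cap\partial D$. On $\{s>0\}$ we have $Ls=(th)^p\ge s^p$. Thus $s$ is a subsolution, with
$$s\le tK\sigma,\qquad s(\xi_r)\ge \frac{c_1t\|\sigma\|}{2\gamma(\xi,r)}.$$
Take $v=[s]$ and apply Harnack's inequality. ∎

**Corollary 9.** *Let $\sigma$ be $\mathcal W$-finite.*

(i) *If $\sigma\ne0$, then $\sigma$ dominates a nonzero good positive measure.*

(ii) *Suppose that a solution $u$ dominates every nonnegative solution that is bounded by a multiple of $K\sigma$. Then $\sigma$ is carried by $S(u)$.*

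*Proof.* (i) Since $\sigma(Z)=0$, we can restrict $\sigma$ to a compact set $F\subset\partial\Omega\setminus Z$ of positive measure on which $\mathcal W\sigma$ is bounded. Proposition 8 gives a nonzero solution $u_\nu\le tK\sigma$. By (3.1) and Lemma 6(i), $\nu/t\le\sigma$ and $\nu/t$ is good.

(ii) Suppose not. By Egorov's theorem there is a compact $F\subset\partial\Omega\setminus Z$ with $\sigma(F)>0$, on which $\mathcal W\sigma$ is bounded and
$$\omega(R):=\sup_{\xi\in F}\int_0^Ru(\xi_r)^{p-1}r\,dr\to0\quad\text{as }R\to0.$$
Let $\sigma'=\sigma|_F$, $R\le r_F$ and $T=\sup_F\mathcal W_R\sigma'\in(0,\infty)$. By Proposition 8 and the hypothesis on $u$,
$$u(\xi_r)^{p-1}\ge\frac cT\Big(\frac{\sigma'(B(\xi,r))}{\gamma(\xi,r)}\Big)^{p-1}\qquad(\xi\in F,\ r\le R).$$
Integrate against $r\,dr$ and take the supremum over $\xi\in F$. This gives $\omega(R)\ge c$ with $c$ independent of $R$, a contradiction. ∎

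## 5. Proof of Theorem 2

### 5.1 Good measures and removable sets

**Parts (a) and (a′).** By Lemma 6(iii), assume $\nu\ge0$. We prove three implications.

*If $\nu$ is good, it charges no polar set.* Let $E$ be polar. Then $\nu|_E$ is good. Write its solution as $u=K_q\tau$ with $q=u^{p-1}$. Lemma 5 gives $\tau\le\nu|_E$, and Proposition 7 gives $\tau(E)=0$. Hence $\tau=0$, so $u=0$ and $\nu(E)=0$.

*If $\nu$ charges no polar set, it is $\mathcal W$-finite.* Let $\sigma$ be $\mathcal W$-finite. By the Besicovitch differentiation theorem, $\nu(B(\xi,r))=O(\sigma(B(\xi,r)))$ as $r\to0$, for $\sigma$-a.e. $\xi$. So $\mathcal W\nu<\infty$ $\sigma$-a.e. Thus $\{\mathcal W\nu=\infty\}$ is polar, and hence $\nu$-null.

*If $\nu$ is $\mathcal W$-finite, it is good.* Let $\nu^\#$ be the largest good positive measure below $\nu$. If $\nu\ne\nu^\#$, Corollary 9(i) gives a nonzero good $\sigma$ with $0\le\sigma\le\nu-\nu^\#$. Then $\nu^\#+\sigma$ is good, which contradicts maximality.

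**Part (b′).** Let $F$ be polar, and write $u=K_q\tau$ with $q=u^{p-1}$. Proposition 7 gives $\tau(F)=0$.

Let $F'\subset\partial\Omega\setminus F$ be compact and let $\delta>0$. The hypothesis near $F'$ and Lemma 4(i) away from $F'$ give $K_q[\tau|_{F'}]\le\delta h+C_\delta g$. The left side is $L$-subharmonic, so (R) gives $\tau(F')\le\delta h(x_0)$. Hence $\tau=0$ and $u=0$.

If $F$ is not polar, it carries a nonzero good $\nu\ge0$ by Corollary 9(i). By Lemma 4(i), $u_\nu\le K\nu$ is the required solution. ∎

### 5.2 Every nonnegative solution is σ-moderate

Let $u\ge0$ be a solution. The moderate solutions below $u$ form a directed family, since it contains $[\max(v_1,v_2)]$ whenever it contains $v_1$ and $v_2$. Its supremum $u^*$ is therefore a solution, and is the limit of an increasing sequence $(u_n)$ from the family. Every moderate subsolution $v\le u$ satisfies $v\le[v]\le u^*$.

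Suppose that $w=u-u^*\not\equiv0$, and put
$$q=\int_0^1p(u^*+tw)^{p-1}dt .$$
Then $L_qw=0$ and
$$w^{p-1}\le u^{p-1}\le q\le pu^{p-1}.$$
So $w>0$ and $w=K_q\tau$ with $\tau\ne0$, and Proposition 7 applies to $\tau$. We show that $\tau$ is carried by $S(u)$, and also that $\tau(S(u))=0$.

**Step 1. Every solution $v$ with $0\le v\le tK\tau$ for some $t>0$ satisfies $v\le u^*$.**

On $\{v>u\}$ we have
$$L(v-u)=v^p-u^p\ge pu^{p-1}(v-u)\ge q(v-u).$$
So $s=t^{-1}(v-u)_+$ is $L_q$-subharmonic. It lies below the $L_q$-superharmonic function $K\tau$. Its least $L_q$-harmonic majorant $w_1=K_q\sigma$ therefore satisfies $w_1\le K\tau$. By Lemma 5, $\sigma\le\tau$, so $w_1\le w$. Consequently
$$(u_n+w_1)^p-u_n^p=w_1\int_0^1p(u_n+\theta w_1)^{p-1}d\theta\le qw_1=Lw_1.$$
Thus $u_n+w_1$ is a moderate subsolution below $u$, and so $u_n+w_1\le u^*$. Letting $n\to\infty$ gives $w_1=0$. Hence $v\le u$. Since $v$ is moderate, $v\le u^*$.

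By Step 1 and Corollary 9(ii), $\tau$ is carried by $S(u)$.

**Step 2. A lower bound for $u^*$.**

Choose a compact $F\subset\partial\Omega\setminus Z$ with $\tau(F)>0$, and now let $\sigma=\tau|_F$. For $\xi\in F$ and $r\le r_F$, Proposition 7 and Harnack's inequality give
$$\mathcal W_r\sigma\le T:=C\big(\gamma_q(\xi,r)/\gamma(\xi,r)\big)^{p-1}\quad\text{on }\partial\Omega\cap B(\xi,r).$$
By Proposition 8 and Step 1, $u^*\ge c\,\sigma(B(\xi,r))/\gamma_q(\xi,r)$ on $B_{\xi,r}$. Hence
$$g_qu^*\ge c\,r^{2-N}\sigma(B(\xi,r))\quad\text{on }B_{\xi,r}. \tag{5.1}$$

**Step 3. $\sigma(S(u))=0$.**

Since $q=(u^p-(u^*)^p)/(u-u^*)$, inequality (4.1) gives
$$-L_qu^*=\big(q-(u^*)^{p-1}\big)u^*=\frac{u\,\big(u^{p-1}-(u^*)^{p-1}\big)}{u-u^*}\,u^*\ge c\,u^{p-1}u^* .$$
The Riesz decomposition of $u^*$, evaluated at $x_0$, shows that $f=g_qu^{p-1}u^*$ is integrable on $\Omega$. By (5.1) and Harnack's inequality for $u$,
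$$r^2u(\xi_r)^{p-1}\le\frac C{\sigma(B(\xi,r))}\int_{B_{\xi,r}}f\qquad(\xi\in\operatorname{supp}\sigma,\ r\le r_F).$$

If $z\in B_{\xi,r}$, then $r\approx d(z)$ and $\xi\in B(z,2r)$. Covering $B(z,2r)$ by boundedly many sets of diameter less than $r$ shows that
$$\int_{B(z,2r)}\frac{d\sigma(\xi)}{\sigma(B(\xi,r))}\le C .$$
Integrating against $d\sigma(\xi)\,dr/r$ and using Fubini's theorem, we get
$$\int\!\!\int_0^{r_F}u(\xi_r)^{p-1}r\,dr\,d\sigma(\xi)\le C\int_\Omega f<\infty .$$
So $\sigma(S(u))=0$. This is impossible, since $0\ne\sigma\le\tau$ and $\tau$ is carried by $S(u)$. Therefore $u=u^*$, which proves (c). ∎

### 5.3 The trace

Let $u\ge0$ be a solution, $q=u^{p-1}$ and $u=K_q\tau$. By Lemma 5, the greatest $L_q$-harmonic minorant of $K(\cdot,\xi)$ has the form $b(\xi)K_q(\cdot,\xi)$. The function
$$b(\xi)=1-G_q[qK(\cdot,\xi)](x_0)\in[0,1]$$
is Borel. Integrating the Riesz decomposition gives, for $\nu\ge0$,
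$$K\nu=K_q[b\nu]+G_q[qK\nu]. \tag{5.2}$$

We claim that for good $\nu\ge0$,
$$u_\nu\le u\iff b\nu\le\tau. \tag{5.3}$$
If $b\nu\le\tau$, then by (5.2) the $L_q$-subharmonic function $(u_\nu-u)_+$ is at most $G_q[qK\nu]$. It vanishes by (R).

Conversely, let $u_\nu\le u$. Then $u_\nu$ is $L_q$-superharmonic, so $(K_q[b\nu]-u_\nu)_+$ is $L_q$-subharmonic and hence $L$-subharmonic. It is at most $K\nu-u_\nu=G[u_\nu^p]$, so it vanishes. Thus $K_q[b\nu]\le K_q\tau$, and Lemma 5 proves (5.3).

Next, $S(u)\subset\{b=0\}$. Indeed, suppose $b(\xi)>0$. By (5.2) with $\nu=\delta_\xi$,
$$b(\xi)\int g_q\,q\,K_q(\cdot,\xi)\le\int g_q\,q\,K(\cdot,\xi)\le1.$$
By Lemma 4(ii), $g_qK_q(\cdot,\xi)\ge cr^{2-N}$ on $B_{\xi,r}$. Summing over dyadic $r$ and using Harnack's inequality for $u$ gives $\xi\notin S(u)$.

Moreover, $\{b=0\}\setminus S(u)$ is polar. Let $\sigma$ be a $\mathcal W$-finite measure carried by this set. A nonnegative solution below $tK\sigma$ equals $u_\nu$ with $\nu\le t\sigma$. Then $b\nu=0$, so $u_\nu\le u$ by (5.3). Corollary 9(ii) forces $\sigma=0$.

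Define $\nu_u=b^{-1}1_{\{b>0\}}\tau$. This measure is σ-finite, and it charges no polar set by Proposition 7. Good measures charge no polar set, so (5.3) is equivalent to (1.2).

By (a), a σ-finite measure that charges no polar set is the increasing limit of good restrictions of itself. So (1.2) determines $\nu_u$ uniquely. The same observation shows that $u\le v$ implies $\nu_u\le\nu_v$ outside $S(v)$, and clearly $S(u)\subset S(v)$ in that case.

Conversely, assume the conditions on the traces stated in (d). By (1.2), every moderate solution below $u$ lies below $v$. By (c), $u\le v$. ∎

## 6. Proof of Theorem 1

We use four linear results of Barbatis, Gkikas and Tertikas [BGT], with the numbering under which they are quoted in [GN].

1. There is an eigenfunction $\phi>0$ with $-L\phi=\lambda\phi$ and $\phi\approx d\,d_\Sigma^{-\alpha_-}$ (Proposition A.2).
2. Near $\partial\Omega$, $g\approx d\,d_\Sigma^{-\alpha_-}$ (Proposition 5.3, with one variable fixed).
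3. There is a positive $L$-harmonic function $h$ with $h/\widetilde W\to1$ at $\partial\Omega$ (Lemma 6.8).
4. A function $u\in L^p(\phi\,dx)$ is a weak solution with boundary trace $\nu$, in the sense of [GN], exactly when (1.1) holds (Theorem 2.12).

Weak solutions are continuous, by Kato's inequality and interior regularity. So our good measures are exactly the data for which the boundary value problem of [GN] is solvable.

**Verification of (H1).** Since $\lambda>0$, it suffices to treat small $\delta$. The ground state identity gives $Q(\phi\psi)\ge\int\phi^2|\nabla\psi|^2$. We must therefore show that
$$\int\phi^2\psi^2\le C\delta^2\int\phi^2|\nabla\psi|^2 \tag{6.1}$$
for Lipschitz $\psi$ with compact support in $\Omega\cap\{d<\delta\}$.

A fixed partition of unity produces an error $C\delta^2\int\phi^2\psi^2$, which is absorbed for small $\delta$. So we may work in a chart that flattens $\partial\Omega$ and $\Sigma$. Put $n=N-k$. After changing $\delta$ by a constant factor, $\psi$ is supported in $\{(x',y)\in\mathbb R^k\times\mathbb R^n:0<y_n<\delta\}$, and
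$$\phi^2\approx\varrho:=y_n^2|y|^{-2\alpha}.$$
Here $\alpha=\alpha_-$ in charts along $\Sigma$, and $\alpha=0$ in the other charts.

If $|y|\ge\delta$ and $y_n\le t\le\delta$, then $\varrho(y)\le C\varrho(y_1,\dots,y_{n-1},t)$. Integrating $\partial_{y_n}\psi$ from $y_n$ to $\delta$ and using the Cauchy–Schwarz inequality gives
$$\int_{|y|\ge\delta}\varrho\psi^2\le C\delta^2\int\varrho|\nabla\psi|^2. \tag{6.2}$$
Since $\alpha\le n/2$, we have $\operatorname{div}_y(\varrho y)=(n+2-2\alpha)\varrho\ge2\varrho$. Integration by parts then gives $\int\varrho\zeta^2\le\int\varrho|y|^2|\nabla\zeta|^2$ for $\zeta$ compactly supported in $\{y_n>0\}$.

Take $\zeta=\chi\psi$, where $\chi=1$ for $|y|\le\delta$, $\chi=0$ for $|y|\ge2\delta$, and $|\nabla\chi|\le1/\delta$. This yields
$$\int_{|y|\le\delta}\varrho\psi^2\le8\delta^2\int\varrho|\nabla\psi|^2+8\int_{|y|\ge\delta}\varrho\psi^2 .$$
Together with (6.2), it proves (6.1).

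**Polar sets are the negligible sets.** We use the following consequence of Wolff's inequality and the dual description of capacity [AH, §§2.5 and 4.5]. For $s>0$, a Borel set in $\mathbb R^\ell$ has positive $(s,p')$ Bessel capacity if and only if it carries a nonzero finite measure $\sigma\ge0$ with
$$\int_0^1\Big(\frac{\sigma(B(x,r))}{r^{\ell-sp'}}\Big)^{p-1}\frac{dr}r<\infty\quad\text{for }\sigma\text{-a.e. }x. \tag{6.3}$$
When $sp'>\ell$, both conditions say that the set is nonempty. The criterion transfers to manifolds by charts.

Restrictions of $\mathcal W$-finite measures are $\mathcal W$-finite, so $E\setminus\Sigma$ and $E\cap\Sigma$ can be treated separately.

For fixed $\xi\notin\Sigma$ we have $\gamma(\xi,r)\approx r^{N-1}$ as $r\to0$. So for measures carried by $\partial\Omega\setminus\Sigma$, $\mathcal W$-finiteness is (6.3) with $\ell=N-1$ and $s=2/p$.

For $\xi\in\Sigma$ we have $\gamma(\xi,r)\approx r^{N-1-\alpha_-}$, and
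$$N-1-\alpha_--\frac2{p-1}=k-\vartheta p' .$$
So for measures carried by $\Sigma$, $\mathcal W$-finiteness is (6.3) with $\ell=k$ and $s=\vartheta$. This settles the case $\vartheta>0$; for $k=0$ the conclusion is immediate.

If $\vartheta\le0$, differentiating the surface measure of $\Sigma$ with respect to $\sigma$ gives $\liminf_{r\to0}r^{-k}\sigma(B(\xi,r))>0$ for $\sigma$-a.e. $\xi$. The integral in (6.3) then diverges $\sigma$-a.e., so $\Sigma$ is polar.

**Verification of (H2).** If $d_\Sigma(\xi)\ge2r$, then $g\le C(d/r)g(\xi_r)$ on $D(\xi,r)$. The inequality in (H2) then holds for every $\varepsilon\le1$. When $\vartheta\le0$, this proves (H2) with $Z=\Sigma$.

When $\vartheta>0$, take $Z=\emptyset$. It remains to treat $d_\Sigma(\xi)<2r$. In that case $g(\xi_r)\approx r^{1-\alpha_-}$ and, since $d\le d_\Sigma$,
$$g^{p+1}d^{-\varepsilon}\le C\,d_\Sigma^{(1-\alpha_-)(p+1)-\varepsilon}.$$
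From $p(\alpha_--1)\le p(\alpha_+-1)<\alpha_++1$ we get
$$(\alpha_--1)(p+1)<\alpha_++\alpha_-=N-k.$$
So for small $\varepsilon$ the exponent of $d_\Sigma$ exceeds $-(N-k)$. The integral over $D(\xi,r)$ is then at most $Cr^{N+(1-\alpha_-)(p+1)-\varepsilon}$, which is (H2).

**Conclusion.** Theorem 2 gives (a), (c) and (d). Applying (b′) with the function $h$ of item 3 shows that negligible compact sets are removable.

Finally, $g/\widetilde W\to0$ uniformly at $\partial\Omega$. Indeed, away from $\Sigma$ this ratio is $O(d)$. Near $\Sigma$ it is $O(d_\Sigma^{\alpha_+-\alpha_-})$ if $\mu<H^2$, and $O(1/|\ln d_\Sigma|)$ if $\mu=H^2$. The second half of (b′) therefore shows that a compact set that is not negligible is not removable. This proves (b). ∎
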